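\documentclass[times,sort&compress,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wn}{\Vert\omega\Vert_{\infty}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the uniform consistency of proportion estimators from Lebesgue-Stieltjes integral equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen (2019) constructed estimators of the proportion of false null hypotheses for location-shift families, discrete natural exponential families and the Gamma family, and studied their uniform consistency. The proofs use a discretization of the frequency parameter in the first case and asymptotics of Bessel functions in the other two. We give a proof that needs neither. The estimation error is bounded, for all frequencies at once, by one integral or one power series, whose expectation is then bounded term by term. This recovers the stated uniform consistency classes, with the same deviation bound and the same speeds of convergence, under weaker assumptions. It also gives uniform consistency in frequency domain for the discrete and Gamma families, which had been left open. Two examples show that two suprema in the original formulation are not valid as printed and explain how they must be read.
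\end{abstract}

\begin{keyword}
Empirical characteristic function \sep natural exponential family \sep proportion of false null hypotheses \sep uniform consistency.
\MSC[2020] Primary 62G20 \sep Secondary 60E15
\end{keyword}

\end{frontmatter}

\section{Introduction}

Adaptive false discovery rate procedures \cite{Storey} and local false discovery rates \cite{Efron} both require an estimate of the proportion of false null hypotheses. For Gaussian statistics, Jin \cite{Jin} estimated this proportion by averaging a kernel whose expectation approaches the indicator of the null hypothesis as a frequency parameter $t$ grows. Chen \cite{Chen} found such kernels for location-shift families (``Construction I''), for natural exponential families (NEFs) supported on $\mathbb{N}$ (``Construction II'') and for the Gamma family (``Construction III''), and later treated composite nulls \cite{ChenComposite}.

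The main result of \cite{Chen} is that these estimators are uniformly consistent, even when the proportion tends to zero. Its central form is Theorem 3 there, which concerns Construction I and is uniform in $t$. Theorems 7 and 9 there are its counterparts, at a single value of $t$, for Constructions II and III. In this work we give a short, self-contained proof of all three.

\subsection{A brief review on existing proofs}

The existing arguments fall into three classes.

(1) Discretization. Following Jin's treatment of the Gaussian family, the proof of Theorem 3 of \cite{Chen} applies Hoeffding's inequality and a union bound on a fine grid of frequencies. It then controls the error between grid points by a derivative bound and Chebyshev's inequality. This requires second moments, a smooth phase for the characteristic function (CF), a bound on the average shift, and a balance between several auxiliary exponents.

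(2) Variance bounds for Fourier kernels. These are standard at a fixed frequency \cite{CaiJin,vanEs}. The closest in spirit to our argument is \cite{ChenDep}, which combines the variance of the empirical cosine transform with Markov's inequality. Its Theorem 1 also states a bound that is uniform in $t$, but only for (dependent) Gaussian statistics and with the loss of a power of the sample size.

(3) Special functions. Theorems 7 and 9 of \cite{Chen} rest on variance bounds obtained from asymptotics of Bessel functions. The Gamma family needs in addition Stirling's formula and the asymptotics of $\sum_n x^{n/2}/\sqrt{n!}$. These bounds hold at one frequency at a time.

\subsection{Main contributions and summary of results}

The error of each estimator is an average of a centered process over the frequencies in $[0,t]$. We remove the supremum over $t$ from this average \emph{before} taking any expectation, so that no maximal inequality is needed.

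\begin{itemize}
\item For Construction I we use $1/t\le 1/y$ for $0<y\le t$, and then one variance computation. This gives Theorem~\ref{thmI}, in which a moment of any positive order suffices and the conditions on the phase and on the average shift disappear.
\item Constructions II and III are two cases of one power series, which we bound term by term. This gives Theorem~\ref{thmII}, uniformly in $t$. The variance bounds in Theorems 6 and 8 of \cite{Chen} are bypassed rather than reproved.
\end{itemize}

Two qualifications apply to Theorem 3 of \cite{Chen} itself, whatever its proof. The supremum over parameters must stand outside the probability. The statement on the supremum of the estimator over \emph{all} $t\in[0,\tau_m]$ holds if and only if the averaging function has a non-negative cosine transform. Section~\ref{secCounter} gives the counterexamples.

The estimators are those of \cite{Jin,Chen}, and our tools are classical. The weight $dy/y$ is that of Esseen's smoothing inequality \cite{Esseen}. The variance of an empirical CF is summed over frequencies in a similar way in \cite{Bobkov}. The two bounds on a binomial deviation that we use for the Poisson family are standard; see \cite{Berend}. Our contribution is to show that these tools suffice.

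\subsection{Notations and conventions}

We write $\iota=\sqrt{-1}$, $\ln^{+}x=\max(\ln x,0)$ and $(\sigma)_n=\sigma(\sigma+1)\cdots(\sigma+n-1)$, and $\to_p$ denotes convergence in probability. A constant $C$ depends only on the family, the null value, the averaging function and $\gamma$. Every limit is proved as $m\to\infty$ along an arbitrary sequence of parameter vectors that satisfies the stated conditions. Choosing a nearly worst vector for each $m$ shows that the limit is uniform over any class all of whose sequences satisfy them.

\subsection{Organization of paper}

Section~\ref{secModel} reduces consistency to a bound on one random variable. Sections~\ref{secI} and~\ref{secII} state such bounds for the three constructions. Section~\ref{secCounter} contains the two counterexamples and Section~\ref{secDisc} a discussion. The appendices contain all proofs.

\section{The estimation problem and strategy}\label{secModel}

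Let $z_1,\ldots,z_m$ be independent, with real parameters $\xi_1,\ldots,\xi_m$, and let $\xi_0$ be the null value. Assume that $I_{1,m}=\{i:\xi_i\ne\xi_0\}$ is not empty, and set
\[
\pi_{1,m}=|I_{1,m}|/m,\qquad u_m=\min_{i\in I_{1,m}}|\xi_i-\xi_0| .
\]
The averaging function $\omega$ is any bounded probability density on $[-1,1]$, called ``admissible'' in \cite{Chen}. Its cosine transform is $\hat\omega(v)=\int_{-1}^1\omega(s)\cos(vs)\,ds$.

Each construction supplies a function $W(y,x)$, continuous in $y$, with $W(-y,x)=\overline{W(y,x)}$ and
\begin{equation}\label{eqW}
\E W(y,z_i)=b_i\,e^{\iota y(\xi_i-\xi_0)} .
\end{equation}
Here $0<b_i\le B$ for a constant $B$, and $b_i=1$ when $\xi_i=\xi_0$. The kernel and the estimator are
\[
K(t,x)=\Re\int_{-1}^1\omega(s)W(ts,x)\,ds,\qquad \hat\varphi_m(t)=1-\frac1m\sum_{i=1}^mK(t,z_i).
\]
In each construction $\E|W(y,z_i)|$ is locally bounded in $y$, so Fubini's theorem gives
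\begin{equation}\label{eqMean}
\varphi_m(t):=\E\hat\varphi_m(t)=\pi_{1,m}-\frac1m\sum_{i\in I_{1,m}}b_i\,\hat\omega\{t(\xi_i-\xi_0)\}.
\end{equation}
Define
\[
S_m(y)=\frac1m\sum_{i=1}^m\{W(y,z_i)-\E W(y,z_i)\},\qquad T_m(\tau)=\sup_{0\le t\le\tau}|\hat\varphi_m(t)-\varphi_m(t)| .
\]
Since $|S_m|$ is even, we have for $t\ge0$
\begin{equation}\label{eqAvg}
|\hat\varphi_m(t)-\varphi_m(t)|\le2\wn\int_0^1|S_m(ts)|\,ds .
\end{equation}

\begin{lemma}\label{lemRed}
Suppose $\tau_mu_m\to\infty$ and $T_m(\tau_m)/\pi_{1,m}\to_p0$. Then
\begin{equation}\label{eqC1}
\sup_{\tau_m/2\le t\le\tau_m}\left|\pi_{1,m}^{-1}\hat\varphi_m(t)-1\right|\to_p0 .
\end{equation}
If moreover $\hat\omega\ge0$, then
\begin{equation}\label{eqC2}
\pi_{1,m}^{-1}\sup_{0\le t\le\tau_m}\hat\varphi_m(t)\to_p1 .
\end{equation}
\end{lemma}

Definition 3 of \cite{Chen} asks that $\pi_{1,m}^{-1}\sup_{t\in G_m}\hat\varphi_m(t)\to_p1$ for a set $G_m$ of frequencies. It speaks of uniform consistency ``in frequency domain'' when $G_m$ contains an interval whose length tends to infinity. Thus \eqref{eqC1} covers $G_m=\{\tau_m\}$ and $G_m=[\tau_m/2,\tau_m]$, and \eqref{eqC2} covers $G_m=[0,\tau_m]$. The triangular density used in \cite{Jin,Chen} has $\hat\omega(v)=2(1-\cos v)/v^2\ge0$.

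\section{Construction I: uniform consistency and speed of convergence}\label{secI}

For a location-shift family, $\xi_i=\mu_i$ and $z_i$ is distributed as $X+\mu_i-\mu_0$, where $X$ has the null distribution. Assume that the CF $\hat F$ of $X$ has no real zeros, and let $r=|\hat F|$. Construction I is given by
\[
W(y,x)=e^{\iota yx}/\hat F(y),
\]
which satisfies \eqref{eqW} with $b_i=1$. Set
\[
a(t)=\int_0^1\frac{ds}{r(ts)},\qquad A(\tau)=\sup_{0\le t\le\tau}a(t).
\]
For constants $q,\gamma'>0$ and a sequence $0<\tau_m\le\gamma_m:=\gamma'\ln m$, the deviation bound of \cite{Chen} is
\[
\Upsilon_m=2\wn A(\tau_m)\sqrt{2q\gamma_m/m}.
\]

\begin{theorem}\label{thmI}
Assume $\E|X|^\alpha<\infty$ for some $\alpha>0$. There is a finite constant $D$, depending only on the law of $X$, such that for all $m$, all $\tau>0$ and all $\boldsymbol\mu=(\mu_1,\ldots,\mu_m)$,
\begin{equation}\label{eqMain}
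\E T_m(\tau)\le\frac{2\wn A(\tau)}{\sqrt m}\,(D+\ln^{+}\tau).
\end{equation}
Consequently,
\begin{equation}\label{eqProb}
\sup_{\boldsymbol\mu}\Pr\{T_m(\tau_m)>\Upsilon_m\}\le\frac{D+\ln^{+}\gamma_m}{\sqrt{2q\gamma_m}}\to0 .
\end{equation}
If in addition $\tau_mu_m\to\infty$ and $\Upsilon_m/\pi_{1,m}\to0$, then \eqref{eqC1} holds, and so does \eqref{eqC2} when $\hat\omega\ge0$.
\end{theorem}

Theorem 3 of \cite{Chen} makes the following further assumptions: $\alpha=2$; the phase of $\hat F$ has a bounded derivative; $m^{-1}\sum_i|\mu_i-\mu_0|\le\rho=O(m^{\vartheta'})$ with $0\le\vartheta'<\vartheta-1/2$ and $\vartheta<q\gamma'$; and $\tau_mu_m$ is at least a constant multiple of $\ln\ln m$. Its class is therefore contained in that of Theorem~\ref{thmI}.

That theorem asserts only that the exceptional probability is $o(1)$, but its proof gives a bound no smaller than $m^{\vartheta-q\gamma'}$. This rate is not lost.

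\begin{corollary}\label{corTail}
The supremum in \eqref{eqProb} is at most $m^{-q\gamma'+o(1)}$.
\end{corollary}

\begin{example}
The Cauchy family with scale $\sigma$ is excluded from Theorem 3 of \cite{Chen}. Here $\alpha=1/2$ works, $r(y)=e^{-\sigma|y|}$ and $A(\tau)\le e^{\sigma\tau}/(\sigma\tau)$. With $\tau_m=\sigma^{-1}\gamma\ln m$ and $\gamma\in(0,1/2]$, Theorem~\ref{thmI} applies whenever $\pi_{1,m}\ge Cm^{\gamma-1/2}$ and $u_m\ln m\to\infty$.
\end{example}

\section{Construction II and Construction III: uniform consistency and speed of convergence}\label{secII}

Suppose that $\xi_i>0$ and that there are functions $g_n\ge0$, $n\in\mathbb N$, with $\E g_n(z_i)=b_i\xi_i^n$. Then
\begin{equation}\label{eqSeries}
W(y,x)=e^{-\iota y\xi_0}\sum_{n=0}^\infty\frac{(\iota y)^n}{n!}\,g_n(x)
\end{equation}
satisfies \eqref{eqW}, because $\sum_n|y|^n\E g_n(z_i)/n!=b_ie^{|y|\xi_i}$ is finite. The two remaining kernels of \cite{Chen} both have this form. Below, $\theta_i$ is the natural parameter of $z_i$.

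\begin{itemize}
\item Construction II. Let $\Pr(z_i=n)=c_n\xi_i^n/H(\xi_i)$, where $\xi_i=e^{\theta_i}$, $c_n>0$ and $H(\xi)=\sum_nc_n\xi^n$. Take $g_n(x)=H(\xi_0)c_n^{-1}1_{\{x=n\}}$. Then $b_i=H(\xi_0)/H(\xi_i)\le H(\xi_0)/c_0$.
\item Construction III. Let $z_i$ have the Gamma distribution with shape $\sigma>0$ and scale $\xi_i=(1-\theta_i)^{-1}$, so that $\E z_i^n=(\sigma)_n\xi_i^n$. Take $g_n(x)=x^n/(\sigma)_n$. Then $b_i=1$.
\end{itemize}

\begin{theorem}\label{thmII}
Let $\gamma\in(0,1]$ and $\xi_*=\max_{1\le i\le m}\xi_i$. Assume one of the following:
\begin{enumerate}
\item[(i)] Construction II, with $\inf_nc_n>0$ and $\tau_m\le2^{-1}\xi_*^{-1/2}\gamma\ln m$;
\item[(ii)] Construction II for the Poisson family, with $\xi_*=O(1)$ and $\tau_m=O(\sqrt{\ln m})$;
\item[(iii)] Construction III, with any $\sigma>0$ and $\tau_m\le4^{-1}\xi_*^{-1}\gamma\ln m$.
\end{enumerate}
Then $\E T_m(\tau_m)=o(m^{(\gamma-1)/2})$. If in addition $\tau_mu_m\to\infty$ and $\pi_{1,m}\ge m^{(\gamma-1)/2}$, then \eqref{eqC1} holds, and so does \eqref{eqC2} when $\hat\omega\ge0$.
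\end{theorem}

Case (i) contains the first part of Theorem 7 of \cite{Chen}, whose condition $(c_nn!)^{-1}\le C/n!$ means $\inf_nc_n>0$. It covers the Negative Binomial, Abel and Tak\'acs families. Case (iii) contains Theorem 9 there, in which $u_{3,m}=1/\xi_*$. The distinction between $\sigma>3/4$ and $\sigma\le3/4$ is not needed, and neither case requires bounded natural parameters.

Case (ii) contains the second part of Theorem 7 of \cite{Chen}. There $\max_i|\theta_i|$ is bounded, so that $\xi_*=O(1)$ and the prescribed frequency is $O(\sqrt{\ln m})$. Our argument also repairs that proof. It uses a second moment of order $\exp(t^2\xi_*^{1/2})$, whereas $\E t^{2z_i}=\exp\{\xi_i(t^2-1)\}$, which is of larger order when $\xi_i=\xi_*>1$.

When $\tau_m\to\infty$, all three cases give uniform consistency in frequency domain. This was left open in Appendix B of \cite{Chen}.

\section{Two counterexamples on the formulation}\label{secCounter}

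In both examples $z_i=\mu_i+X_i$, where the $X_i$ are independent standard Normal variables, and $\mu_0=0$. We take $q=\gamma'=\rho=1$ and $\tau_m=2^{-1}\sqrt{\ln m}$. Then $A(\tau_m)\le m^{1/8}$ and $\Upsilon_m\to0$. The hypotheses of Theorem 3 of \cite{Chen} hold with $\vartheta=3/4$ and $\vartheta'=0$.

\begin{example}
In \cite{Chen} the supremum over $\{\boldsymbol\mu:m^{-1}\sum_i|\mu_i|\le\rho\}$ is printed inside the probability, although the union bound in the proof runs over frequencies only. Read literally, the deviation bound is false. Since $\E|X_1|<1$, the choice $\mu_i=-X_i$ lies in this set with probability tending to one. It makes every $z_i$ zero, so that $\hat\varphi_m(1)=1-\int_{-1}^1\omega(s)e^{s^2/2}ds$ is a negative constant. On the other hand, the right side of \eqref{eqMean} is non-negative for every $\boldsymbol\mu$. So the supremum does not tend to zero, and it has to be taken outside the probability, as in \eqref{eqProb}.
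\end{example}

\begin{example}
Suppose $\hat\omega(v)<0$ for some $v>0$, as happens for $\omega\equiv1/2$ and $v=4$. Let $\mu_i=1$ for all $i$, so that $\pi_{1,m}=u_m=1$. By \eqref{eqMean} and \eqref{eqProb}, $\hat\varphi_m(v)\to_p1-\hat\omega(v)>1$, and \eqref{eqC2} fails. So the condition $\hat\omega\ge0$ is necessary for \eqref{eqC2}, while \eqref{eqC1} holds for every admissible $\omega$.
\end{example}

\section{Discussion}\label{secDisc}

The estimators already average over frequencies, and this averaging does the work that discretization and Bessel asymptotics do in \cite{Chen}. The proofs of Theorems~\ref{thmI} and~\ref{thmII} use independence only to add variances, so both theorems hold for pairwise independent statistics. Full independence is used only in Corollary~\ref{corTail}. We have not studied whether the speeds $\tau_m$ are optimal, or how to choose them from the data when $\xi_*$ is unknown.

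\appendix

\section{Proofs related to the strategy and Construction I}

\subsection{Proof of Lemma~\ref{lemRed}}

By \eqref{eqMean}, for $t\ge\tau_m/2$,
\[
\left|\pi_{1,m}^{-1}\varphi_m(t)-1\right|\le B\sup_{|v|\ge\tau_mu_m/2}|\hat\omega(v)| ,
\]
which tends to $0$ by the Riemann-Lebesgue lemma. Adding $T_m(\tau_m)/\pi_{1,m}$ gives \eqref{eqC1}. If $\hat\omega\ge0$, then $\varphi_m\le\pi_{1,m}$ everywhere, so that
\[
\hat\varphi_m(\tau_m)\le\sup_{0\le t\le\tau_m}\hat\varphi_m(t)\le\pi_{1,m}+T_m(\tau_m).
\]
This gives \eqref{eqC2}. \qed

\subsection{Proof of Theorem~\ref{thmI}}

For $0<t\le\tau$,
\[
\int_0^1|S_m(ts)|\,ds=\frac1t\int_0^t|S_m(y)|\,dy\le\int_0^\tau|S_m(y)|\,\frac{dy}{y}.
\]
The right side does not depend on $t$, and it also bounds the left side at $t=0$, where $S_m(0)=0$. Since $|W(y,z_i)|=1/r(y)$ and $|\E W(y,z_i)|=1$, we have $\E|S_m(y)|^2=\{r^{-2}(y)-1\}/m$ for every $\boldsymbol\mu$. So \eqref{eqAvg}, Tonelli's theorem and the Cauchy-Schwarz inequality give
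\[
\E T_m(\tau)\le\frac{2\wn}{\sqrt m}J(\tau),\qquad\text{where}\quad J(\tau)=\int_0^\tau\frac{\sqrt{1-r^2(y)}}{y\,r(y)}\,dy .
\]

It remains to bound $J$. We may assume $\alpha\le2$, so that $1-\cos v\le2|v|^\alpha$. With $X'$ an independent copy of $X$,
\[
1-r^2(y)=\E\left[1-\cos\{y(X-X')\}\right]\le2y^\alpha\,\E|X-X'|^\alpha .
\]
As $r$ is continuous and positive, $J(1)<\infty$. Differentiating $y\,a(y)=\int_0^ydv/r(v)$ gives $1/\{y\,r(y)\}=a'(y)+a(y)/y$. Hence, for $\tau>1$,
\[
J(\tau)-J(1)\le a(\tau)-a(1)+\int_1^\tau\frac{a(y)}{y}\,dy\le A(\tau)(1+\ln\tau).
\]
Since $A\ge1$, this proves \eqref{eqMain} with $D=J(1)+1$. Markov's inequality gives \eqref{eqProb}, and Lemma~\ref{lemRed} gives the last claim. \qed

\subsection{Proof of Corollary~\ref{corTail}}

McDiarmid's inequality \cite{McDiarmid} states the following. If a function $f$ of $m$ independent variables changes by at most $c$ when one variable is changed, then $\Pr(f-\E f\ge x)\le\exp\{-2x^2/(mc^2)\}$ for $x>0$.

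Since $|K(t,\cdot)|\le2\wn a(t)$, it applies to $f=T_m(\tau_m)$ with $c=4\wn A(\tau_m)/m$. Take $x=2\wn A(\tau_m)\lambda_m/\sqrt m$, where $\lambda_m=\sqrt{2q\gamma_m}-D-\ln^{+}\gamma_m$ is positive for large $m$. Then $\E f+x\le\Upsilon_m$ by \eqref{eqMain}. So the probability in \eqref{eqProb} is at most $\exp(-\lambda_m^2/2)=m^{-q\gamma'+o(1)}$. \qed

\section{Proofs related to Construction II and Construction III}

\subsection{Proof of Theorem~\ref{thmII}}

Let $\Delta_n=m^{-1}\sum_i\{g_n(z_i)-\E g_n(z_i)\}$. By \eqref{eqSeries}, $|S_m(y)|\le\sum_ny^n|\Delta_n|/n!$ for $y\ge0$. This bound increases with $y$, so \eqref{eqAvg} gives
\begin{equation}\label{eqEnv}
\E T_m(\tau_m)\le2\wn\sum_{n=0}^\infty\frac{\tau_m^n}{(n+1)!}\,\E|\Delta_n| ,\qquad\text{where}\quad(\E|\Delta_n|)^2\le\frac1m\max_i\E g_n^2(z_i).
\end{equation}
Put $x=2^{-1}\gamma\ln m$, so that $e^x/\sqrt m=m^{(\gamma-1)/2}$.

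\medskip\noindent\emph{Case (i).} Since $H(\xi_i)\ge c_0$, we have $\E g_n^2(z_i)=H^2(\xi_0)\xi_i^n/\{c_nH(\xi_i)\}\le C\xi_*^n$. As $\tau_m\xi_*^{1/2}\le x$, \eqref{eqEnv} gives
\[
\E T_m(\tau_m)\le\frac{C}{\sqrt m}\sum_{n=0}^\infty\frac{x^n}{(n+1)!}\le\frac{Ce^x}{x\sqrt m}=o(m^{(\gamma-1)/2}).
\]

\noindent\emph{Case (ii).} Here $g_n(z_i)=e^{\xi_0}n!\,1_{\{z_i=n\}}$ and $\Pr(z_i=n)\le p_n:=\xi_*^n/n!$. Fix $\delta$ with $(1-\gamma)/2<\delta<1/2$. The variance bound and the triangle inequality give
\[
\frac{\E|\Delta_n|}{e^{\xi_0}n!}\le\min\left(\sqrt{p_n/m},\,2p_n\right)\le(p_n/m)^{\delta}(2p_n)^{1-2\delta}\le2m^{-\delta}p_n^{1-\delta}.
\]
Let $w=\xi_*(2\tau_m)^{1/(1-\delta)}$, which is $o(\ln m)$ because $\delta<1/2$. Then $\tau_m^np_n^{1-\delta}=2^{-n}(w^n/n!)^{1-\delta}\le2^{-n}e^w$. So \eqref{eqEnv} gives
\[
\E T_m(\tau_m)\le Cm^{-\delta}e^w=m^{-\delta+o(1)}=o(m^{(\gamma-1)/2}).
\]

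\noindent\emph{Case (iii).} Here $\E g_n^2(z_i)=\xi_i^{2n}(\sigma)_{2n}/(\sigma)_n^2$. For $n\ge1$,
\[
\frac{(\sigma)_{2n}}{(\sigma)_n^2}=\prod_{j=0}^{n-1}\left(1+\frac{n}{\sigma+j}\right)\le\left(1+\frac n\sigma\right)\binom{2n-1}{n-1}\le C(n+1)4^n ,
\]
and the last bound also holds for $n=0$. As $2\tau_m\xi_*\le x$, \eqref{eqEnv} and the Cauchy-Schwarz inequality give
\[
\E T_m(\tau_m)\le\frac{C}{\sqrt m}\sum_{n=0}^\infty\sqrt{\frac{x^n}{n!}}\sqrt{\frac{x^n}{(n+1)!}}\le\frac{Ce^x}{\sqrt{xm}}=o(m^{(\gamma-1)/2}).
\]

In each case, Markov's inequality and Lemma~\ref{lemRed} give the remaining claims. \qed

\end{document}
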